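\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The birth of an arbitrary ghost star, without cavities or thin shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every regular spherical ghost star, that is, every regular static fluid sphere of zero total mass, is the end state of a dissipative evolution starting from any given static star of positive energy density. The evolution is smooth, lasts a finite time, is quasi-homologous throughout, and carries heat only outward. The center is regular and the Darmois conditions with a Vaidya exterior hold at every instant. If the two static configurations have vanishing complexity factor, they are also joined by a shell-free quasi-homologous evolution of non-negative luminosity along which this factor vanishes identically. By contrast, the model available so far has a cavity and two thin shells, and it meets the quasi-homologous and complexity conditions only at infinite time. We also give an elementary model in which the interior Schwarzschild solution radiates all of its mass and becomes a ghost star, with a positive temperature obeying a causal transport equation.
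\end{abstract}

\section{Introduction}

Ghost stars were introduced by Herrera, Di Prisco and Ospino \cite{ghost}, following an idea of Zeldovich \cite{zel}. They are fluid distributions in which regions of positive and negative energy density compensate each other, so that the exterior space-time is flat. Charged and axially symmetric examples are known \cite{charged,axial}. So are solutions which remain ghost stars while they evolve, or which have zero mass at one instant \cite{evol}.

The formation of such an object was addressed by the same authors in \cite{birth}, where a dissipative fluid tends to a static ghost star as $t\to\infty$. That model has several limitations. The center is surrounded by a cavity with a permanent thin shell, and a second shell lies on the outer boundary at all finite times. The two conditions behind the construction, vanishing complexity factor \cite{c1,c2} and quasi-homologous (QH) evolution \cite{qh}, hold only in the limit. The end state is one particular ghost star, and there is no static progenitor.

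To our knowledge this is still the only formation model. It underlies the recent study of microlensing signatures \cite{lens}, where an initial phase of constant mass, and the vanishing of the surface energy of the outer shell, have to be added as assumptions. Other solutions which radiate their whole mass end in a singularity \cite{bcd} or leave Minkowski space-time behind \cite{chang}.

Our aim is to remove these limitations, and to do so for all initial and final states. Let $\mathcal S_-$ be a static star of positive energy density and $\mathcal S_+$ a static ghost star, both regular in the sense of Section \ref{static}. We denote their radii by $b_\pm$ and their mass functions by $m_\pm$. By a \emph{birth} of $\mathcal S_+$ from $\mathcal S_-$ we mean a smooth solution with the following properties.
\begin{itemize}
\item The center is regular, and there are no shell crossings or trapped spheres.
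\item The Darmois conditions hold at all times, with a Vaidya exterior of non-increasing mass.
\item The QH condition holds at all times.
\item The solution coincides with $\mathcal S_-$ before some finite time and with $\mathcal S_+$ after some later finite time.
\end{itemize}

We shall prove two statements.

\medskip
\noindent{\bf Result A.} {\it For every pair $\mathcal S_-,\mathcal S_+$ there is a birth in which the heat flux is nowhere directed inward.}

\medskip
\noindent{\bf Result B.} {\it A birth with identically vanishing complexity factor exists if and only if this factor vanishes for $\mathcal S_-$ and $\mathcal S_+$. For $\mathcal S_+$ this means that $g_{tt}$ is constant. Such a birth can be chosen with the heat flux nowhere directed inward if $m_+\le0$ everywhere, or if $b_+=b_-$ and $m_+\le m_-$.}
\medskip

The main step is to integrate the vanishing complexity condition by quadratures, for fluid elements of constant areal radius, in a time coordinate for which the junction condition becomes algebraic. It also yields an elementary model, which is analyzed in Section \ref{model}. As in \cite{birth}, no equation of state is imposed, and the fluid variables are obtained from the Einstein equations.

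\section{General setup: notation, variables and equations}

We use the formalism of \cite{birth,qh}. The fluid is anisotropic, conducts heat, and fills the interior of a comoving sphere $\Sigma$. Its line element and energy-momentum tensor are
\begin{equation}
ds^2=-A^2dt^2+B^2dr^2+R^2d\Omega^2, \label{metric}
\end{equation}
\begin{equation}
T_{\alpha\beta}=(\mu+P_\perp)V_\alpha V_\beta+P_\perp g_{\alpha\beta}+(P_r-P_\perp)\chi_\alpha\chi_\beta+q(V_\alpha\chi_\beta+\chi_\alpha V_\beta),
\end{equation}
with $V=A^{-1}\partial_t$ and $\chi=B^{-1}\partial_r$. Dots and primes stand for $\partial_t$ and $\partial_r$ in these coordinates, and $D_T=A^{-1}\partial_t$. We normalize $t$ by $A=1$ on $\Sigma$.

The center is called regular if $A$, $B$ and $R/r$ are positive smooth functions of $(t,r^2)$, with $B=R/r$ at $r=0$. The metric is then smooth in Cartesian coordinates.

\subsection{Kinematical variables and Einstein equations}

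The acceleration, the shear, the areal velocity and the Misner--Sharp mass \cite{ms} are
\begin{equation}
a=\frac{A'}{AB},\quad \sigma=\frac1A\Big(\frac{\dot B}{B}-\frac{\dot R}{R}\Big),\quad U=D_TR,\quad m=\frac R2(1+U^2-E^2),
\end{equation}
where $E=R'/B$. Shell crossings and trapped spheres are absent if $E>|U|$.

The Einstein equations may be written as \cite{qh,birth}
\begin{align}
m'&=4\pi R^2R'\Big(\mu+q\frac UE\Big), \label{emu}\\
4\pi qABR&=\dot R'-\frac{\dot B}{B}R'-\frac{A'}{A}\dot R, \label{eq}\\
D_TU&=-\frac{m}{R^2}-4\pi P_rR+Ea, \label{epr}\\
Y_{TF}&=4\pi\mu-8\pi(P_r-P_\perp)-\frac{3m}{R^3}, \label{ept}
\end{align}
where $Y_{TF}$ is given in terms of the metric by (\ref{Y}) below.

\subsection{The junction conditions}

The exterior is the Vaidya space-time, with mass $M(v)$ and retarded time $v$. The Darmois conditions reduce to \cite{santos,qh}
\begin{equation}
m\stackrel{\Sigma}{=}M(v),\qquad P_r\stackrel{\Sigma}{=}q, \label{junction}
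\end{equation}
with $dv/dt=1/(E+U)$ on $\Sigma$. The first condition defines $M$, so only the second restricts the interior. Since $D_Tm=-4\pi R^2(P_rU+qE)$, the mass $M$ is non-increasing whenever $q\ge0$ and $E>|U|$ on $\Sigma$.

\subsection{The transport equation}

As in \cite{birth}, the temperature $T$ obeys the truncated Israel--Stewart equation \cite{is}, $\tau\dot q+qA=-\kappa(TA)'/B$. Here $\kappa>0$ is the conductivity and $\tau\ge0$ the relaxation time. In terms of the surface temperature $T_\Sigma$,
\begin{equation}
TA=T_\Sigma(t)+\int_r^{r_\Sigma}\frac{AB}{\kappa}\,(q+\tau D_Tq)\,dr. \label{temp}
\end{equation}
In a birth $q$ vanishes outside a finite time interval. Hence for constant $\kappa$ and $\tau$ the integral is bounded, and $T>0$ everywhere once $T_\Sigma$ exceeds that bound. For the model of Section \ref{model} any $T_\Sigma>0$ will suffice.

\section{The conditions imposed on the evolution}

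\subsection{The complexity factor}

The complexity factor is \cite{c2}
\begin{equation*}
Y_{TF}=\frac1{A^2}\Big[\frac{\ddot R}{R}-\frac{\ddot B}{B}+\frac{\dot A}{A}\Big(\frac{\dot B}{B}-\frac{\dot R}{R}\Big)\Big]+\frac1{B^2}\Big[\frac{A''}{A}-\frac{A'}{A}\Big(\frac{B'}{B}+\frac{R'}{R}\Big)\Big].
\end{equation*}
Multiplying by $ABR$ gives the more convenient form
\begin{equation}
ABR\,Y_{TF}=R^2\Big(\frac{A'}{RB}\Big)'-\partial_t(\sigma BR). \label{Y}
\end{equation}

\subsection{The quasi-homologous condition}

The evolution is QH if $U=H(t)R$ for some function $H$ \cite{qh}. In that case (\ref{eq}) becomes
\begin{equation}
4\pi qR=-\sigma E. \label{qhq}
\end{equation}

\subsection{The kinematical restriction}

The third condition of \cite{birth}, $\dot B=0$, cannot be kept. With the QH condition it gives $\sigma=-H(t)$. Since $\sigma$ vanishes at a regular center, it follows that $H=\sigma=q=0$.

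We shall use instead two complementary kinds of QH evolution. In an \emph{adiabatic stage} $\sigma=q=0$ and the radius changes. In a \emph{radiative stage} $U=0$, and the fluid shears and loses mass. The Appendix shows that radiation and contraction can also take place together.

In a radiative stage we may take $R=r$, $0\le r\le b$. Then $2m=r(1-B^{-2})$ and
\begin{equation}
\begin{gathered}
8\pi\mu=\frac{1-B^{-2}}{r^2}+\frac{2B'}{rB^3},\qquad 8\pi P_r=\frac{2a}{rB}-\frac{1-B^{-2}}{r^2},\\
4\pi q=-\frac{D_TB}{rB^2}.
\end{gathered}\label{U0}
\end{equation}
Writing $\beta$ for the value of $B$ on $\Sigma$, condition (\ref{junction}) reads
\begin{equation}
\frac ab\stackrel{\Sigma}{=}\alpha_0(\beta)-\frac{D_T\beta}{b\beta},\qquad \alpha_0(\beta)\equiv\frac{\beta^2-1}{2b^2\beta}. \label{j0}
\end{equation}
The function $\alpha_0$ is increasing, and $\alpha_0(1)=0$.

\subsection{The static configurations}\label{static}

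By a static star we mean a time-independent metric (\ref{metric}) with $R=r\le b$, a regular center and $P_r(b)=0$. It has positive energy density if $\mu\ge0$ and $\mu(0)>0$. In that case $m/r^3$ has a positive minimum on $[0,b]$. It is a ghost star if $B(b)=1$ and $\mu$ is not identically zero.

By (\ref{Y}), a static star has $Y_{TF}=0$ if and only if $A'/(rB)$ is constant, a known relation (see \cite{cs}). The constant is fixed by (\ref{j0}), so that
\begin{equation}
A=1-\alpha_0(\beta)\int_r^b sB(s)\,ds. \label{As}
\end{equation}
Such a star is therefore determined by $B$, subject only to $A(0)>0$. In particular, the ghost stars of vanishing complexity are exactly those with $A=1$, the profile $B$ being arbitrary (compare the example in \cite{ghost}).

We denote by $\mathcal H(b,\epsilon)$ the interior Schwarzschild solution of radius $b$ and mass $\epsilon<4b/9$. It is given by (\ref{As}) with $B=(1-2\epsilon r^2/b^3)^{-1/2}$.

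\section{Building up the solutions}

We first construct radiative stages, with and without the condition $Y_{TF}=0$, and then an adiabatic stage. These are assembled in Section \ref{assemble}.

\subsection{A radiative stage with vanishing complexity factor}\label{rad}

The case $U=0$, $Y_{TF}=0$ was considered in \cite{qh}, where the two terms of (\ref{Y}) were required to vanish separately. Then $\dot B/A$ does not depend on time, so the heat flux cannot be switched on or off. We must therefore keep both terms.

Let $\vartheta^0=A\,dt$ and $\vartheta^1=B\,dr$, and consider the one-form
\begin{equation}
\omega=a\,\vartheta^0+\sigma\,\vartheta^1=\frac{A'}{B}\,dt+\frac{\dot B}{A}\,dr .
\end{equation}
With $R=r$, equation (\ref{Y}) says that $Y_{TF}=0$ if and only if $\omega/r$ is closed. This suggests using a time coordinate $u$ for which $\omega/r=\alpha(u)\,du$, although it is not orthogonal to the fluid lines.

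Take two profiles $B_1$, $B_2$ on $[0,b]$, positive, smooth in $r^2$ and equal to $1$ at the center. Let their boundary values satisfy $\beta_1>\beta_2\ge1$, and put
\begin{equation*}
h=B_1-B_2,\qquad \delta=h(b)=\beta_1-\beta_2 .
\end{equation*}
Let $\varphi(u)\in[0,1]$, $\alpha(u)$ and $\psi(u)$ be smooth functions related by
\begin{equation}
\varphi_u=-\alpha\psi . \label{rel}
\end{equation}
Subscripts $u$ and $r$ denote derivatives in the coordinates $(u,r)$. Our solution is
\begin{equation}
ds^2=-\Big(N\,du+\frac{\psi h}{r}\,dr\Big)^2+B^2dr^2+r^2d\Omega^2, \label{sol}
\end{equation}
\begin{equation}
B=B_2+\varphi h,\qquad N=1-\alpha\int_r^b sB\,ds-\psi_u\int_r^b\frac{h}{s}\,ds, \label{BN}
\end{equation}
with $V=N^{-1}\partial_u$. Since $h=O(r^2)$, the functions $B$, $N$ and $h/r^2$ are smooth in $r^2$. We assume for the moment that
\begin{equation}
\psi\ \text{is bounded},\qquad \inf N>0. \label{pos}
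\end{equation}

Let us first check that (\ref{sol}) is globally of the form (\ref{metric}). The curves orthogonal to $V$ satisfy $du/dr=-\psi h/(rN)$. In the variable $r^2$ this equation has a smooth bounded right-hand side. Hence the solution $u(t,r)$ with $u(t,b)=t$ exists on all of $[0,b]$, is smooth in $(t,r^2)$, has $\partial u/\partial t>0$, and differs from $t$ by a bounded amount. Thus $(t,r)$ are global coordinates and
\begin{equation*}
\vartheta^0=N\,du+\frac{\psi h}{r}\,dr=A\,dt,\qquad A=N\frac{\partial u}{\partial t}>0 .
\end{equation*}
The center is regular and $A=1$ on $\Sigma$. The surfaces of constant $u$ need not be spacelike, but those of constant $t$ are.

Next, (\ref{BN}) gives $N_r=\alpha rB+\psi_uh/r$, so that $d\vartheta^0=\alpha rB\,dr\wedge du$. Comparing with $d\vartheta^0=a\,\vartheta^1\wedge\vartheta^0$, and using $\sigma=D_TB/B$, we find
\begin{equation}
a=\frac{\alpha r}{N},\qquad \sigma=\frac{\varphi_uh}{NB}. \label{asig}
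\end{equation}
Therefore, by (\ref{rel}),
\begin{equation*}
\omega=\alpha r\,du+\frac{(\alpha\psi+\varphi_u)h}{N}\,dr=\alpha r\,du .
\end{equation*}
Thus $\omega/r$ is closed, and $Y_{TF}=0$ at all times.

From (\ref{ept}), (\ref{U0}) and (\ref{asig}), the physical variables are
\begin{align}
8\pi\mu&=\frac{1-B^{-2}}{r^2}+\frac{2B'}{rB^3},& 8\pi P_r&=\frac{2\alpha}{NB}-\frac{1-B^{-2}}{r^2},\label{phys1}\\
8\pi P_\perp&=\frac{2\alpha}{NB}-\frac{B'}{rB^3},& 4\pi q&=-\frac{\varphi_uh}{rNB^2},\label{phys2}
\end{align}
where the derivative at constant $t$ is
\begin{equation}
B'=B_r+\frac{\alpha\psi^2h^2}{rN}. \label{Bp}
\end{equation}

\subsection{The matching conditions}

On $\Sigma$ we have $N=1$, $a=\alpha b$ and $\beta=\beta_2+\delta\varphi$. So (\ref{j0}) is not a differential equation to be solved. It merely defines $\alpha$:
\begin{equation}
\alpha=\alpha_0(\beta)-\frac{\delta\,\varphi_u}{b\beta}. \label{alpha}
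\end{equation}
For any non-increasing $\varphi$ for which (\ref{rel}) and (\ref{pos}) can be met, the Darmois conditions hold at all times and $M$ is non-increasing. If $B_2\le B_1$, then $q\ge0$ everywhere.

\subsection{The initial and final conditions}\label{finite}

We now choose $\varphi$ so that (\ref{pos}) holds and the transition takes a finite time. Suppose that
\begin{equation}
\Lambda\equiv\max_{0\le\varphi\le1}\ \alpha_0(\beta_2+\delta\varphi)\int_0^b s\,(B_2+\varphi h)\,ds<1. \label{Lambda}
\end{equation}
This is automatic if $B_2\le B_1$ and $B_1$ belongs to a static star of vanishing complexity. Indeed the maximum is then attained at $\varphi=1$, and by (\ref{As}) it equals $1-A_1(0)$.

Define $\Phi(\xi)=1$ for $\xi\le0$, $\Phi(\xi)=0$ for $\xi\ge1$, and
\begin{equation*}
\Phi(\xi)=\exp\Big(-\frac{e^{-1/\xi}}{1-\xi}\Big),\qquad 0<\xi<1 .
\end{equation*}
This function is smooth, and for all real $\xi$ it satisfies
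\begin{equation}
(1-\xi)^2\Phi_\xi=-p\,\Phi,\qquad p=\begin{cases}e^{-1/\xi}(1-\xi+\xi^2)/\xi^2,&\xi>0,\\ 0,&\xi\le0.\end{cases} \label{p}
\end{equation}
Both $p$ and $p_\xi$ are bounded, and $p\ge p_0\equiv3e^{-2}/4$ for $\xi\ge1/2$.

We take $\varphi=\Phi(\xi)$ with $\xi=u/L$ and $L$ large. By (\ref{alpha}), $\alpha=\alpha_0(\beta)+O(L^{-1})$. Hence
\begin{equation}
N\ge1-\Lambda-O(L^{-1})-\sup|\psi_u|\int_0^b\frac{|h|}{s}\,ds . \label{Nb}
\end{equation}
It remains to find a smooth bounded $\psi$ obeying (\ref{rel}), with $\psi_u\to0$ uniformly as $L\to\infty$.

If $\beta_2>1$, then $\alpha\ge\alpha_0(\beta_2)>0$. The function $\psi=-\varphi_u/\alpha$ is smooth, vanishes outside $[0,L]$, and has $\psi_u=O(L^{-2})$.

If $\beta_2=1$, the final state has zero mass and both $\alpha$ and $\varphi_u$ vanish at $u=L$, so more care is needed. Put $\lambda=L/b$, $c=(\beta+1)/2\geq1$ and
\begin{equation}
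Q=p+\lambda c\,(1-\xi)^2>0,\qquad \psi=\frac{b\beta}{\delta}\,\frac pQ . \label{psi}
\end{equation}
This $\psi$ is smooth and bounded on the whole real line. Since $\beta^2-1=2c\,\delta\varphi$, equations (\ref{p}) and (\ref{alpha}) give, for $\xi<1$,
\begin{equation*}
\alpha=\frac{\delta\,\varphi\,Q}{b\beta L(1-\xi)^2},\qquad \alpha\psi=\frac{p\,\varphi}{L(1-\xi)^2}=-\varphi_u .
\end{equation*}
For $\xi\ge1$ both sides of (\ref{rel}) vanish. With $X=|1-\xi|$, differentiating (\ref{psi}) gives
\begin{equation*}
|\psi_u|\le C\Big(\frac1\lambda+\frac{X^2+X}{Q^2}\Big),
\end{equation*}
where $C$ does not depend on $L$. For $\xi\le1/2$ we have $X\ge1/2$ and $Q\ge\lambda X^2$, so the last fraction is at most $12/\lambda^2$. For $\xi\ge1/2$ we have $Q\ge p_0+\lambda X^2$, so it is at most $(p_0\lambda)^{-1}+(2p_0\sqrt{p_0\lambda})^{-1}$. Thus $\psi_u=O(L^{-1/2})$.

In both cases (\ref{Nb}) yields (\ref{pos}) for large $L$.

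For $u\le0$ we have $\varphi=1$ and $\psi=0$, and (\ref{sol}) is the static star (\ref{As}) with profile $B_1$. If $\beta_2>1$, the same holds for $u\ge L$ with profile $B_2$. If $\beta_2=1$, then $\alpha=0$ for $u\ge L$, and
\begin{equation*}
\vartheta^0=d\Big(u-\psi\int_r^b\frac hs\,ds\Big)=dt .
\end{equation*}
The metric is then exactly $-dt^2+B_2^2dr^2+r^2d\Omega^2$. Since $u-t$ is bounded, we have shown the following.

\medskip
\noindent{\it Under condition (\ref{Lambda}), the static stars of vanishing complexity with profiles $B_1$ and $B_2$ are joined by a smooth, shell-free radiative stage of finite duration with $Y_{TF}=0$.}
\medskip

Slow asymptotic approaches to $\beta_2=1$ are also allowed. Let $\Phi$ be any positive non-increasing function, going from $1$ to $0$, with $\Phi_\xi/\Phi$ and $\Phi_{\xi\xi}/\Phi$ bounded. With $\gamma=-\varphi_u/\varphi$, equations (\ref{rel}) and (\ref{alpha}) give
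\begin{equation}
\psi=\frac{2b^2\beta\gamma}{\delta\,(\beta+1+2b\gamma)},\qquad \psi_u=O(L^{-2}). \label{slow}
\end{equation}
So (\ref{pos}) holds again for large $L$. As $u\to\infty$ we have $\alpha\to0$, and the variables (\ref{phys1}), (\ref{phys2}) converge uniformly to those of the ghost star.

\subsection{A radiative stage with arbitrary complexity factor}\label{radgen}

If $Y_{TF}$ is left free, any two static stars $(A_1,B_1)$ and $(A_2,B_2)$ of equal radius can be joined directly. Let $\varphi(t)$ decrease smoothly from $1$ to $0$ in a finite time, and take $R=r$ and
\begin{equation}
B=B_2+\varphi h,\qquad \ln A=\varphi\ln A_1+(1-\varphi)\ln A_2+\nu(t)(r^2-b^2).
\end{equation}
The junction condition (\ref{j0}) holds if
\begin{equation*}
2b\nu=\frac{\beta^2-1}{2b}-\dot\beta-\varphi A_1'(b)-(1-\varphi)A_2'(b).
\end{equation*}
Both stars satisfy (\ref{j0}), so $\nu$ vanishes before and after the transition. By (\ref{U0}), $q\ge0$ if $B_2\le B_1$.

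\subsection{The adiabatic stage}\label{adi}

We now change the radius at a fixed small mass $\epsilon$. The comoving radial coordinate is here $x\in[0,1]$, and primes refer to $x$. Given $R_\Sigma(t)$, define
\begin{equation*}
E_\Sigma=\sqrt{1+\dot R_\Sigma^2-\frac{2\epsilon}{R_\Sigma}},\qquad a_\Sigma=\frac{1}{E_\Sigma}\Big(\ddot R_\Sigma+\frac{\epsilon}{R_\Sigma^2}\Big),
\end{equation*}
and $D=1+E_\Sigma+(1-E_\Sigma)x^2$. Note that $\dot E_\Sigma=\dot R_\Sigma a_\Sigma$, and that $D\ge\max(1,2x^2)$.

Let $w$ be a smooth function of $x^2$ with $w(1)=w'(1)=0$. Let $k(t)$ and $j(t)$ satisfy $\dot k=jH$, where $H=\dot R_\Sigma/R_\Sigma$. We set
\begin{equation}
B=\frac{2R_\Sigma}{D}\exp(kw),\qquad R=xB,\qquad A=1-R_\Sigma a_\Sigma\frac{1-x^2}{D}+jw . \label{ad}
\end{equation}
Differentiation gives $\dot B/B=HA$. Hence $\sigma=0$, $U=HR$ and, by (\ref{qhq}), $q=0$. Moreover
\begin{equation}
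E=1-\frac{2(1-E_\Sigma)x^2}{D}+kxw',\qquad A'=\frac{4R_\Sigma a_\Sigma x}{D^2}+jw'. \label{ad2}
\end{equation}
At $x=1$ we thus have $A=1$, $R=R_\Sigma$, $E=E_\Sigma$, $a=a_\Sigma$ and $m=\epsilon$. Equation (\ref{epr}) then gives $P_r=0$, so the Darmois conditions hold.

{\it The case $w=0$.} Here $m=\epsilon R^3/R_\Sigma^3$, and we recover the classical moving homogeneous spheres \cite{tw,bf}. Since $A'/(RB)=a_\Sigma/R_\Sigma$ depends only on $t$, we have $Y_{TF}=0$. Letting $R_\Sigma$ pass smoothly and monotonically from $b_-$ to $b_+$ joins $\mathcal H(b_-,\epsilon)$ to $\mathcal H(b_+,\epsilon)$.

{\it The case $w\ne0$.} We use this freedom to reach a static star of mass $\epsilon$ with the areal profile
\begin{equation}
B_*=B_++\delta_*\frac{r^2}{b_+^2},\qquad \delta_*=\frac1{E_*}-1,\qquad E_*=\sqrt{1-\frac{2\epsilon}{b_+}}, \label{Bstar}
\end{equation}
where $B_+$ is the profile of $\mathcal S_+$. Let $D_*$ be the value of $D$ for $E_\Sigma=E_*$, and define
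\begin{equation*}
x=\exp\Big(-\int_r^{b_+}\frac{B_*}{s}\,ds\Big),\qquad w=\ln\frac{rD_*}{2b_+x}.
\end{equation*}
The ratio $r/x$ is a positive smooth function of $x^2$, and
\begin{equation}
xw'=\frac1{B_*}-1+\frac{2(1-E_*)x^2}{D_*}. \label{wp}
\end{equation}
Hence $w(1)=w'(1)=0$. For constant $R_\Sigma=b_+$ and $k=1$, (\ref{ad}) gives $R=r$ and $B\,dx=B_*\,dr$, as required.

We first increase $R_\Sigma$ from $b_-$ to a large value $R_1$, with $k=j=0$. We then decrease it to $b_+$, taking for $k\in[0,1]$ a smooth function of $\ln R_\Sigma$ which equals $0$ near $\ln R_1$ and $1$ near $\ln b_+$. On this second leg $j=dk/d\ln R_\Sigma$. If $R_1$ is large enough, we can arrange that $|jw|\le1/4$.

It remains to check that $A>0$ and $E>|U|$. Suppose $\delta_*\le1$. In both cases (\ref{ad}), (\ref{ad2}) and (\ref{wp}) give
\begin{equation*}
A\ge\frac34-R_\Sigma|a_\Sigma|,\qquad E\ge\frac{1}{1+\max B_+}-|1-E_\Sigma|-|1-E_*| .
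\end{equation*}
Slow the motion down by replacing $t$ with $t/L$ in $R_\Sigma$, $k$ and $j$. As $L\to\infty$ we have, uniformly,
\begin{equation*}
U\to0,\qquad E_\Sigma\to\sqrt{1-2\epsilon/R_\Sigma},\qquad R_\Sigma a_\Sigma\to\frac{\epsilon}{R_\Sigma\sqrt{1-2\epsilon/R_\Sigma}} .
\end{equation*}
Since $R_\Sigma\ge\min(b_-,b_+)$, both inequalities follow by choosing first $\epsilon$ small, then $R_1$, and finally $L$ large.

\subsection{Assembling the stages}\label{assemble}

Each stage is exactly static before and after a finite interval of $t$. If one stage ends in the star from which another begins, they therefore join smoothly, after a translation of $t$ and a time-independent change of the radial coordinate.

We take $\epsilon$ small enough for Section \ref{adi}, and such that $\epsilon r^3/b_-^3<m_-(r)$ for $0<r\le b_-$. The profile of $\mathcal H(b_-,\epsilon)$ then lies below that of $\mathcal S_-$.

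To obtain Result A, we use the sequence
\begin{equation*}
\mathcal S_-\ \longrightarrow\ \mathcal H(b_-,\epsilon)\ \longrightarrow\ \mathcal S_*\ \longrightarrow\ \mathcal S_+ .
\end{equation*}
The middle step is the adiabatic stage with $w\neq0$, and $\mathcal S_*$ is its final state, with profile (\ref{Bstar}). The other two steps are those of Section \ref{radgen}. In both of them $B_2\le B_1$, so $q\ge0$ throughout. This proves Result A.

In Result B the necessity is clear, and the form of $\mathcal S_+$ was found in Section \ref{static}. For the sufficiency we use
\begin{equation*}
\mathcal S_-\ \longrightarrow\ \mathcal H(b_-,\epsilon)\ \longrightarrow\ \mathcal H(b_+,\epsilon)\ \longrightarrow\ \mathcal S_+ .
\end{equation*}
The middle step is the adiabatic stage with $w=0$, and the other two are those of Section \ref{finite}. In the first step (\ref{Lambda}) holds because $B_2\le B_1$. In the last step it holds for small $\epsilon$, because $\alpha_0(\beta_1)\to0$ as $\epsilon\to0$ while the integral stays bounded. Thus $Y_{TF}=0$ throughout.

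If $m_+\le0$, then $B_2\le1\le B_1$ in the last step, and $q\ge0$ everywhere. If $b_+=b_-$ and $m_+\le m_-$, a single stage of Section \ref{finite} joins $\mathcal S_-$ to $\mathcal S_+$ with $q\ge0$. This proves Result B.

The condition $m_+\le m_-$ is optimal for evolutions with $U=0$, since there $q\ge0$ forces $\dot B\le0$.

\subsection{The model}\label{model}

Finally we give an example in elementary functions. To keep it analytic, we let it approach its two static states asymptotically. We use units in which $b=1$.

The progenitor is $\mathcal H(1,9/50)$, which has the compactness of a typical neutron star and $\beta_1=5/4$. We choose $h=r^{2n}/4$, with $n$ a positive integer, so that $\beta_2=1$. We also choose $\varphi=4z$, where
\begin{equation}
z=\frac{1}{4(1+e^{u/8})},\qquad z_u=-\frac{z(1-4z)}{8}.
\end{equation}
Equations (\ref{alpha}) and (\ref{rel}) give
\begin{equation*}
\alpha=\frac{9z}{8(1+z)},\qquad g\equiv\frac\psi4=\frac{(1-4z)(1+z)}{9},\qquad g_u=\frac{z(1-4z)(3+8z)}{72}.
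\end{equation*}
The metric is
\begin{equation}
ds^2=-\big(N\,du+g\,r^{2n-1}dr\big)^2+B^2dr^2+r^2d\Omega^2, \label{mod}
\end{equation}
with
\begin{align*}
B&=\Big(1-\frac{9r^2}{25}\Big)^{-1/2}-\Big(\frac14-z\Big)r^{2n},\\
N&=1-\alpha\,\Xi-g_u\,\frac{1-r^{2n}}{2n},\\
\Xi&=\frac{25}{9}\Big(\sqrt{1-\frac{9r^2}{25}}-\frac45\Big)-\Big(\frac14-z\Big)\frac{1-r^{2n+2}}{2n+2}.
\end{align*}
Here $0\le\Xi\le5/9$, $\alpha\le9/40$ and $0\le g_u\le5/1152$. Hence
\begin{equation*}
N\ge1-\frac18-\frac{5}{2304}>0.87 .
\end{equation*}
So (\ref{mod}) is regular everywhere, and it satisfies the Darmois, QH and vanishing complexity conditions at all times. The physical variables are (\ref{phys1})--(\ref{Bp}), and in particular
\begin{equation}
4\pi q=\frac{z(1-4z)\,r^{2n-1}}{8NB^2}\ge0 . \label{qmod}
\end{equation}

Since $dv/du=1+z$ on $\Sigma$, the function $z$ is the surface redshift. The light curve is given parametrically by
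\begin{equation}
\begin{gathered}
v=10\ln(1-4z)-8\ln z,\\
M=\frac12\Big[1-\frac1{(1+z)^2}\Big],\qquad -\frac{dM}{dv}=\frac{z(1-4z)}{8(1+z)^4}.
\end{gathered}
\end{equation}

As $u\to-\infty$ the physical variables tend uniformly to those of the progenitor, for which $8\pi\mu=27/25$ and $0\le P_r=P_\perp\le\mu/7$. The dominant energy condition therefore holds at all sufficiently early times. As $u\to+\infty$ they tend uniformly and exponentially to those of the ghost star with $A=1$ and profile $B|_{z=0}$.

For $n=2$ this ghost star has $8\pi\mu=27/25$ at the center and $8\pi\mu=-19/32$ at the surface. As in \cite{birth}, the negative energy lies in the outer layers.

For $n=1$ these values are $-21/50$ and $13/32$. In this case $B'\ge B_r\ge2(z-7/100)\,r$, and $8\pi\mu=6(z-7/100)$ at the center. So the density is positive everywhere as long as $z>7/100$. It first becomes negative at the center, when about $65\%$ of the mass has been radiated.

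Let us now turn to the temperature. From (\ref{qmod}) and $B_u\le0$,
\begin{equation*}
\frac{q_u}{q}\ge\frac{z_{uu}}{z_u}-\frac{z_u}{N}\frac{\partial N}{\partial z}.
\end{equation*}
We have $z_{uu}/z_u=-(1-8z)/8\ge-1/8$ and $|z_u|\le1/128$. Differentiating $N$ term by term gives
\begin{equation*}
\Big|\frac{\partial N}{\partial z}\Big|\le\frac98\cdot\frac59+\frac9{40}\cdot\frac14+\frac{11}{288}<\frac34 .
\end{equation*}
Hence $q_u\ge-0.132\,q$, and $D_Tq=q_u/N\ge-q/6$. It follows that $q+\tau D_Tq\ge0$ for every relaxation time $\tau\le6b$.

Since also $A'\ge0$, equation (\ref{temp}) shows that for any positive conductivity and any $T_\Sigma>0$ the temperature is positive and does not increase outward. One may for instance fix $T_\Sigma$ by the black-body law $q\propto T_\Sigma^4$ on $\Sigma$, which leaves no arbitrary function in $T$.

\section{Discussion}

We have shown that the field equations and the junction conditions allow any regular spherical ghost star to form from any regular static star of positive density. The process can be completed in a finite time, quasi-homologously, and with heat flowing only outward. Requiring the complexity factor to vanish during the whole process restricts the end states exactly to those with constant $g_{tt}$.

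The thin shells of \cite{birth} are thus not inherent to ghost star formation, as its authors suspected. Their own end state is covered by our results. In terms of the areal radius it has $A=1$ and $B=\sqrt{b/r}$ on an interval $r_i\le r\le b$. Continuing $B$ smoothly to a regular center replaces the cavity and its shell by a fluid core, and Result B then applies.

Since there is no shell, $m$ on $\Sigma$ is exactly the mass seen from outside, a property which had to be assumed in \cite{lens}. The mass law used there is constant at first and then decays as the inverse of time. Once its corner is rounded off, it is of the type covered by (\ref{slow}), provided its time scale is long enough. However, exponential decay and extinction in a finite time are compatible with the same conditions. These conditions therefore do not single out the inverse-time law as a signature of ghost star formation.

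Our results establish the existence of solutions of the Einstein, junction and heat transport equations. They do not provide a mechanism producing negative energy density, and they say nothing about stability.

We close with two open questions.
\begin{itemize}
\item For pairs not covered by the last sentence of Result B, our solutions with $Y_{TF}=0$ have non-negative luminosity, but heat may flow inward in part of the interior. We do not know whether this can always be avoided.
\item It remains to be determined which of these evolutions can be realized by a material with a prescribed equation of state.
\end{itemize}

\section*{Appendix}

Simultaneous radiation and contraction.

\medskip
We show that $U=0$ is not essential in Section \ref{finite}. Take one of those stages in the coordinates $(t,r)$, with radial metric function $B_0$ and shear $\sigma_0$, static outside $(t_0,t_1)$. Put $\rho=r^2$ and $\zeta=\sigma_0B_0/\rho$, which is smooth in $(t,\rho)$. Let $H=\eta H_0(t)$, where $H_0$ is any smooth function supported in $[t_0,t_1]$ and $\eta$ is a small constant.

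We look for a solution with $R=rF$ and $B=FG$, such that $U=HR$ and $\sigma BR=r^3\zeta$. These two conditions read
\begin{equation}
\dot F=HAF,\qquad \dot G=\frac{\rho\,\zeta A}{F^2}. \label{ode}
\end{equation}
By (\ref{Y}), the condition $Y_{TF}=0$ becomes
\begin{equation}
\partial_\rho\Big(\frac{A_\rho}{F^2G}\Big)=\frac{\dot\zeta}{4F^2}. \label{lapse}
\end{equation}
By (\ref{epr}) and (\ref{qhq}), the normalization of $t$ and the junction condition become
\begin{equation}
A\stackrel{\Sigma}{=}1,\qquad Ea\stackrel{\Sigma}{=}(\dot H+H^2)R+\frac{m}{R^2}-\sigma E, \label{bc}
\end{equation}
where
\begin{equation*}
a=\frac{2rA_\rho}{AFG},\quad E=\frac{F+2\rho F_\rho}{FG},\quad \sigma=\frac{\rho\zeta}{F^2G},\quad m=\frac R2(1+H^2R^2-E^2).
\end{equation*}

Equations (\ref{lapse}) and (\ref{bc}) determine $A$ by two quadratures. It depends smoothly on $t$, $\eta$ and $(F,G)\in C^2([0,b^2])^2$, on the open set where $F,G>0$ and $E>0$ on $\Sigma$. Hence (\ref{ode}) is an ordinary differential equation in a Banach space, with a smooth right-hand side.

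For $\eta=0$ it has the solution $(F,G)=(1,B_0)$. By continuous dependence on parameters \cite{dieu}, for small $\eta$ the solution with $(F,G)=(1,B_2)$ at $t_1$ exists on $[t_0,t_1]$ and is $C^2$-close to the former one. In particular $A>0$ and $E>|U|$.

The function $A$ has one more $\rho$-derivative than $(F,G)$, so integrating (\ref{ode}) in time repeatedly shows that the solution is smooth. Also $G=1$ at $\rho=0$, so the center is regular. Outside $(t_0,t_1)$ the solution is static.

For $H_0\le0$ we obtain a shell-free QH solution with $Y_{TF}=0$ which contracts while it radiates, and whose heat flux has the same sign as before. It ends exactly in the prescribed final star. It starts from a static star of vanishing complexity, whose density tends uniformly to that of the original progenitor as $\eta\to0$.

\begin{thebibliography}{99}
\bibitem{ghost} L. Herrera, A. Di Prisco and J. Ospino, Ghost stars in general relativity, {\it Symmetry} {\bf 16}, 562 (2024).
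\bibitem{zel} Ya. B. Zeldovich, {\it Sov. Phys. JETP} {\bf 15}, 446 (1962).
\bibitem{charged} T. Naseer et al., Possible existence of ghost stars in the context of electromagnetic field, arXiv:2503.17689.
\bibitem{axial} L. Herrera, J. L. Hern\'andez-Pastora, J. Ospino and A. Di Prisco, Axially symmetric ghost stars, arXiv:2506.05114.
\bibitem{evol} L. Herrera, A. Di Prisco and J. Ospino, Evolution of self-gravitating fluid spheres involving ghost stars, {\it Symmetry} {\bf 16}, 1422 (2024).
\bibitem{birth} L. Herrera, A. Di Prisco and J. Ospino, The birth of a ghost star, arXiv:2505.02871.
\bibitem{c1} L. Herrera, {\it Phys. Rev. D} {\bf 97}, 044010 (2018).
\bibitem{c2} L. Herrera, A. Di Prisco and J. Ospino, {\it Phys. Rev. D} {\bf 98}, 104059 (2018).
\bibitem{qh} L. Herrera, A. Di Prisco and J. Ospino, Quasi-homologous evolution of self-gravitating systems with vanishing complexity factor, {\it Eur. Phys. J. C} {\bf 80}, 631 (2020), arXiv:2007.12029.
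\bibitem{lens} A. N\'u\~nez-Casti\~neyra, J. Ospino and L. A. N\'u\~nez, Microlensing signatures of ghost-star formation, arXiv:2612.42416.
\bibitem{bcd} A. Banerjee, S. Chatterjee and N. Dadhich, Spherical collapse with heat flow and without horizon, arXiv:gr-qc/0209035.
\bibitem{chang} Z. Chang et al., Gravitational collapse of a spherical star with heat flow as a possible energy mechanism of gamma-ray bursts, arXiv:0803.3661.
\bibitem{ms} C. W. Misner and D. H. Sharp, {\it Phys. Rev.} {\bf 136}, B571 (1964).
\bibitem{santos} N. O. Santos, {\it Mon. Not. R. Astron. Soc.} {\bf 216}, 403 (1985).
\bibitem{is} W. Israel and J. M. Stewart, {\it Ann. Phys. (N.Y.)} {\bf 118}, 341 (1979).
\bibitem{cs} E. Contreras and Z. Stuchlik, A simple protocol to construct solutions with vanishing complexity by gravitational decoupling, arXiv:2208.09028.
\bibitem{tw} I. H. Thompson and G. J. Whitrow, {\it Mon. Not. R. Astron. Soc.} {\bf 136}, 207 (1967).
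\bibitem{bf} W. B. Bonnor and M. C. Faulkes, {\it Mon. Not. R. Astron. Soc.} {\bf 137}, 239 (1967).
\bibitem{dieu} J. Dieudonn\'e, {\it Foundations of Modern Analysis} (Academic Press, New York, 1960), Chapter X.
\end{thebibliography}

\end{document}
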